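\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Artin groups of reflection subgroups and their normalizers]{Artin groups of reflection subgroups and their normalizers: a short proof of the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group and $W_0$ a subgroup generated by reflections. Gobet, Henderson and Marin showed that the braid group attached to $N_W(W_0)$ is a semidirect product of the Artin group of $W_0$ with $N_W(W_0)/W_0$, under a hypothesis which they verified topologically for finite and affine $W$. We give a short proof using only inversion sets. It also shows that the hypothesis always holds, so the theorem is valid for every reflection subgroup of every Coxeter group.
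\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W_0$ be a reflection subgroup of a Coxeter group $W$. By a theorem of Dyer~\cite{DYER}, $W_0$ has a canonical set $S_0$ of Coxeter generators. A construction going back to Howlett~\cite{HOWLETT} provides a subgroup $U_0$ which normalizes $S_0$ and satisfies
\begin{equation}\label{eq:howlett}
N_W(W_0)=W_0\rtimes U_0.
\end{equation}

Write $B$ and $B_0$ for the Artin groups of $W$ and $W_0$. In defining a Hecke algebra for $N_W(W_0)$, Marin~\cite{MARIN} was led to a subquotient $\widetilde{B}_0$ of $B$ which maps onto $N_W(W_0)$. The main theorem of Gobet, Henderson and Marin~\cite[Theorem 3.13]{GHM} says that taking positive lifts turns~\eqref{eq:howlett} into a decomposition
\begin{equation}\label{eq:main}
\widetilde{B}_0\cong B_0\rtimes U_0.
\end{equation}
More precisely, it makes two assertions. The first is that~\eqref{eq:main} holds provided a natural map $\widetilde{\psi}$, from $B_0$ to the kernel of $\widetilde{B}_0\to N_W(W_0)/W_0$, is an isomorphism. The second is that $\widetilde{\psi}$ is an isomorphism when $W$ is finite.

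The first assertion is proved twice in~\cite{GHM}: once by tracking the letters removed in repeated applications of the Deletion Condition, and once through a presentation of a groupoid of reflection subgroups. The second is proved topologically. It uses Brieskorn's theorem~\cite{BRIESKORN} for both $W$ and $W_0$, together with the effect on the fundamental group of filling in hyperplanes. That argument extends to affine $W$, and the general case is left open in~\cite[Remark 3.18]{GHM}. We know of no other proofs in the literature; the sequel~\cite{GM} quotes the theorem and goes on to complex reflection groups.

In Section~\ref{ss:lifts} we obtain the first assertion in a few lines, by multiplying a positive lift by one generator at a time (Lemma~\ref{lem:lifts}). The statement of this lemma extends~\cite[Proposition 3.10]{GHM} from $N_W(W_0)$ to all of $W$. Working with cosets in $B$, rather than inside $\widetilde{B}_0$, is what lets us pass through partial products that do not normalize $W_0$.

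In Section~\ref{ss:subquotient} we obtain the second assertion for every $W$, without topology. Surjectivity of $\widetilde{\psi}$ comes from the same lemma, and injectivity from an explicit action of $B$ on a set. Thus~\eqref{eq:main} holds with no hypothesis; see Theorem~\ref{thm:main}. Sections~\ref{ss:finite} and~\ref{ss:hecke}, which are not used in the proof, translate the result to fundamental groups and to Hecke algebras.

Section~\ref{ss:subquotient} has close antecedents when $W_0$ is a standard parabolic subgroup. In that case the bijectivity of $\widetilde{\psi}$ is essentially a result of Digne~\cite[Corollaire 3.8]{DIGNE}, proved by Reidemeister--Schreier rewriting with the transversal that we use. Our action then encodes the retraction onto a standard parabolic subgroup due to Godelle--Paris~\cite{GP}, Charney--Paris~\cite{CP} and Blufstein--Paris~\cite{BP}, which is treated algebraically by Godelle~\cite{GODELLE} and Digne--Godelle--Michel~\cite{DGM}. We apply the same rule to an arbitrary reflection subgroup, and we check the braid relations by counting inversions instead of by a case analysis in rank two.

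\section{Definitions and preliminaries}
\label{sec:definitions}

Let $(W,S)$ be a Coxeter system, where $S$ may be infinite, with length function $\ell$ and set of reflections $T$. For $w\in W$ put $N(w)=\{r\in T;\ \ell(rw)<\ell(w)\}$. We use the following standard facts (see~\cite[Ch.~IV, \S1]{BOURBAKI} and~\cite{DYER}). If $w=s_1\cdots s_k$ is reduced, then the $k$ reflections $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ are distinct and make up $N(w)$. With $+$ denoting symmetric difference,
\begin{equation}\label{eq:cocycle}
N(w_1w_2)=N(w_1)+w_1N(w_2)w_1^{-1}\qquad(w_1,w_2\in W).
\end{equation}

The Artin group $B$ has generators $\ul{s}$ for $s\in S$, subject to the braid relations, and $\pi:B\to W$ sends $\ul{s}$ to $s$. The two sides of a braid relation spell reduced expressions of one element of $W$. The \emph{positive lift} $\ul{w}=\ul{s_1}\cdots\ul{s_k}$ does not depend on the reduced expression $w=s_1\cdots s_k$.

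Fix a subgroup $W_0$ of $W$ generated by a subset of $T$, and put
\[
N_0(w)=N(w)\cap W_0\quad(w\in W),\qquad S_0=\{t\in T;\ N_0(t)=\{t\}\}.
\]
Dyer's theorem~\cite[Theorem 3.3]{DYER} states that $(W_0,S_0)$ is a Coxeter system in which $v\in W_0$ has inversion set $N_0(v)$. In particular its length function is $\ell_0(v)=|N_0(v)|$. Let $B_0$ be the Artin group of $(W_0,S_0)$. For $v\in W_0$ we write $\ol{v}$ for the positive lift in $B_0$, to distinguish it from $\ul{v}\in B$.

Following~\cite{GHM,MARIN}, define
\[
K_0=\big\langle\,\beta\,\ul{s}^2\beta^{-1};\ \beta\in B,\ s\in S,\ \pi(\beta)s\pi(\beta)^{-1}\notin W_0\,\big\rangle\leq\ker\pi.
\]
Conjugation by $\pi^{-1}(N_W(W_0))$ permutes these generators. So we can form the group $\widetilde{B}_0=\pi^{-1}(N_W(W_0))/K_0$, and $\pi$ induces an exact sequence
\begin{equation}\label{eq:ses}
1\to\pi^{-1}(W_0)/K_0\to\widetilde{B}_0\to N_W(W_0)/W_0\to 1.
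\end{equation}
Finally, let $\psi:N_W(W_0)\to\widetilde{B}_0$ be the set-theoretic section $\psi(w)=K_0\ul{w}$.

\section{The splitting theorem}
\label{sec:splitting}

\subsection{Coset representatives}

Put $D=\{x\in W;\ N_0(x)=\emptyset\}$ and $U_0=D\cap N_W(W_0)$. Intersecting~\eqref{eq:cocycle} with $W_0$ gives
\begin{equation}\label{eq:cocycle0}
N_0(gw)=N_0(g)+gN_0(w)g^{-1}\qquad(g\in N_W(W_0),\ w\in W).
\end{equation}
The next lemma is known. Part (1) is in~\cite{DYER}, part (2) is the analogue of Deodhar's lemma, and part (3) is~\eqref{eq:howlett}. We include the proofs.

\begin{lemma}\label{lem:cosets}\leavevmode
\begin{enumerate}
\item Each element of $W$ is uniquely a product $vx$ with $v\in W_0$ and $x\in D$, and $N_0(vx)=N_0(v)$.
\item Let $x\in D$, $s\in S$ and $t=xsx^{-1}$. If $t\notin W_0$ then $xs\in D$. If $t\in W_0$ then $t\in S_0$.
\item $U_0$ is a subgroup complementary to $W_0$ in $N_W(W_0)$, and it normalizes $S_0$.
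\end{enumerate}
\end{lemma}

\begin{proof}
(1) A shortest element of a coset $W_0w$ lies in $D$. By~\eqref{eq:cocycle0} we have $N_0(vx)=N_0(v)$, so $vx\in D$ only if $v=1$.

(2) We have $N(xs)=N(x)+\{t\}$, which settles the first case. In the second, (1) gives $N_0(t)=N_0(tx)=N_0(xs)=\{t\}$.

(3) By~\eqref{eq:cocycle0}, $U_0$ is closed under products and inverses, and $N_0(utu^{-1})=uN_0(t)u^{-1}$ for $u\in U_0$ and $t\in S_0$. It is a complement by (1).
\end{proof}

\subsection{Products of positive lifts}
\label{ss:lifts}

\begin{lemma}\label{lem:lifts}
If $w_1,w_2\in W$ and $N_0(w_1)\cap w_1N(w_2)w_1^{-1}=\emptyset$, then
\[
K_0\,\ul{w_1}\;\ul{w_2}=K_0\,\ul{w_1w_2}.
\]
This applies in each of the following cases:
\begin{enumerate}
\item[(a)] $w_1\in D$;
\item[(b)] $w_1\in N_W(W_0)$ and $w_2\in D$;
\item[(c)] $w_1,w_2\in W_0$ and $\ell_0(w_1w_2)=\ell_0(w_1)+\ell_0(w_2)$.
\end{enumerate}
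\end{lemma}

\begin{proof}
Let $w_2=s_1\cdots s_k$ be reduced, and put $y_i=w_1s_1\cdots s_i$ and $r_i=y_is_iy_i^{-1}$. The $r_i$ are distinct and make up $w_1N(w_2)w_1^{-1}$. It is enough to show that $K_0\,\ul{y_{i-1}}\;\ul{s_i}=K_0\,\ul{y_i}$ for each $i$. This is clear if $\ell(y_i)>\ell(y_{i-1})$. Otherwise
\[
r_i\in N(y_{i-1})=N(w_1)+\{r_1,\dots,r_{i-1}\},
\]
so $r_i\in N(w_1)$, and the hypothesis gives $r_i\notin W_0$. Hence
\[
\ul{y_{i-1}}\;\ul{s_i}=\ul{y_i}\;\ul{s_i}^2=\big(\ul{y_i}\;\ul{s_i}^2\,\ul{y_i}^{-1}\big)\,\ul{y_i}\in K_0\,\ul{y_i}.
\]

The hypothesis is obvious in case (a). In cases (b) and (c) it says that $N_0(w_1)$ and $w_1N_0(w_2)w_1^{-1}$ are disjoint. In (b) the second set is empty, and in (c) we compare cardinalities in~\eqref{eq:cocycle0}.
\end{proof}

\begin{corollary}\label{cor:lifts}\leavevmode
\begin{enumerate}
\item The restriction of $\psi$ to $U_0\cong N_W(W_0)/W_0$ is a homomorphism splitting~\eqref{eq:ses}.
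\item We have $\psi(u)\psi(t)\psi(u)^{-1}=\psi(utu^{-1})$ for $u\in U_0$ and $t\in S_0$.
\item There is a homomorphism $\widetilde{\psi}:B_0\to\pi^{-1}(W_0)/K_0$ with $\widetilde{\psi}(\ol{v})=\psi(v)$ for all $v\in W_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) gives (1). Cases (a) and (b) give $\psi(u)\psi(t)=\psi(ut)=\psi(utu^{-1})\psi(u)$. By case (c), $\psi(t_1)\cdots\psi(t_m)=\psi(v)$ for each reduced expression $v=t_1\cdots t_m$ over $S_0$. In particular the $\psi(t)$ satisfy the braid relations of $B_0$, and (3) follows.
\end{proof}

This already proves~\eqref{eq:main} under the hypothesis of~\cite{GHM} that $\widetilde{\psi}$ is an isomorphism.

\subsection{The Artin group of a reflection subgroup}
\label{ss:subquotient}

We now show that the hypothesis always holds. For $(b,x)\in B_0\times D$ and $s\in S$, Lemma~\ref{lem:cosets}(2) allows us to define
\begin{equation}\label{eq:action}
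(b,x)\cdot\ul{s}=
\begin{cases}
(b,\,xs)&\text{if }xsx^{-1}\notin W_0,\\
(b\,\ol{t},\,x)&\text{if }t=xsx^{-1}\in W_0.
\end{cases}
\end{equation}
In both cases the new second coordinate is the representative in $D$ of $W_0xs$.

\begin{lemma}\label{lem:action}
The rule~\eqref{eq:action} defines a right action of $B$ on $B_0\times D$. If $x\in D$, $w\in W$ and $xw=vy$ with $v\in W_0$ and $y\in D$, then
\begin{equation}\label{eq:action-lift}
(b,x)\cdot\ul{w}=(b\,\ol{v},\,y).
\end{equation}
\end{lemma}

\begin{proof}
Each $\ul{s}$ acts bijectively: it either exchanges $B_0\times\{x\}$ with $B_0\times\{xs\}$, or translates $B_0\times\{x\}$. Apply to $(b,x)$, in turn, the letters of a reduced expression $w=s_1\cdots s_k$. Since $xs=tx$ in the second case of~\eqref{eq:action}, the result is a pair $(b\,\ol{t_1}\cdots\ol{t_m},\,y')$ with $t_j\in S_0$ and $t_1\cdots t_my'=xw$. Thus $y'=y$ and $t_1\cdots t_m=v$.

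Before the $i$th step, the second coordinate lies in $W_0xs_1\cdots s_{i-1}$. So that step contributes a letter $t_j$ exactly when $x(s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1)x^{-1}\in W_0$. Using~\eqref{eq:cocycle} with $N_0(x)=\emptyset$, and then Lemma~\ref{lem:cosets}(1), we find
\[
m=|xN(w)x^{-1}\cap W_0|=|N_0(xw)|=|N_0(v)|=\ell_0(v).
\]
Hence $t_1\cdots t_m$ is reduced, and the result is $(b\,\ol{v},y)$. As this does not depend on the reduced expression of $w$, the braid relations of $B$ are satisfied.
\end{proof}

\begin{proposition}\label{prop:iso}
The homomorphism $\widetilde{\psi}:B_0\to\pi^{-1}(W_0)/K_0$ is bijective.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Let $G\leq\pi^{-1}(W_0)$ be generated by $K_0$ and the $\ul{t}$ for $t\in S_0$. Let $x\in D$ and $s\in S$. By Lemma~\ref{lem:lifts}(a), $G\ul{x}\;\ul{s}=G\ul{xs}$. Either $xs\in D$, or $xs=tx$ with $t\in S_0$, in which case $G\ul{xs}=G\ul{t}\;\ul{x}=G\ul{x}$ by Lemma~\ref{lem:lifts}(b). So $\ul{s}$ permutes the cosets $G\ul{x}$ with $x\in D$, fixing some and exchanging the others in pairs. These cosets therefore cover $B$. Since $\pi(G\ul{x})=W_0x$, we get $G=\pi^{-1}(W_0)$.

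\emph{Injectivity.} Let $\beta\,\ul{s}^2\beta^{-1}$ be one of the generators of $K_0$, and write $(1,1)\cdot\beta=(b,x)$. Then $x\in W_0\pi(\beta)$, so $xsx^{-1}\notin W_0$ and $\ul{s}^2$ fixes $(b,x)$. It follows that $K_0$ fixes $(1,1)$.

Now let $b=\ol{t_1}^{\,e_1}\cdots\ol{t_n}^{\,e_n}$ lie in the kernel of $\widetilde{\psi}$, where $t_j\in S_0$ and $e_j=\pm1$. This means that $\gamma=\ul{t_1}^{e_1}\cdots\ul{t_n}^{e_n}$ lies in $K_0$. By~\eqref{eq:action-lift}, $\ul{t_j}$ acts on $B_0\times\{1\}$ as right multiplication by $\ol{t_j}$. Hence $(b,1)=(1,1)\cdot\gamma=(1,1)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every Coxeter system $(W,S)$ and every reflection subgroup $W_0$, the sequence
\[
1\longrightarrow B_0\overset{\widetilde{\psi}}{\longrightarrow}\widetilde{B}_0\longrightarrow N_W(W_0)/W_0\longrightarrow1
\]
is exact. It is split by the homomorphism $\psi:U_0\to\widetilde{B}_0$, $u\mapsto K_0\ul{u}$, which lifts the inclusion of $U_0$ in $N_W(W_0)$. Identifying $B_0$ with its image, we have
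\[
\widetilde{B}_0=B_0\rtimes\psi(U_0),\qquad \psi(u)\,\ol{t}\,\psi(u)^{-1}=\ol{utu^{-1}}\quad(u\in U_0,\ t\in S_0).
\]
Thus $\psi(u)$ permutes the Artin generators of $B_0$ as $u$ permutes $S_0$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:iso} identifies this sequence with~\eqref{eq:ses}. The rest is Corollary~\ref{cor:lifts}.
\end{proof}

\begin{example}
Let $W=\langle s_1,s_2\rangle$ be dihedral of order $4m$ with $m\geq2$, and let $W_0$ be generated by $t_1=s_1$ and $t_2=s_2s_1s_2$. Then $S_0=\{t_1,t_2\}$ and $D=U_0=\{1,s_2\}$. The two sides $(\ul{s_1}\;\ul{s_2})^m$ and $(\ul{s_2}\;\ul{s_1})^m$ of the braid relation send $(1,1)$ to
\[
(\underbrace{\ol{t_1}\;\ol{t_2}\;\ol{t_1}\cdots}_{m},\ s_2^m)\qquad\text{and}\qquad(\underbrace{\ol{t_2}\;\ol{t_1}\;\ol{t_2}\cdots}_{m},\ s_2^m).
\]
So a braid relation of length $2m$ in $B$ becomes one of length $m$ in $B_0$. Such shortening does not occur for parabolic subgroups, and the count in Lemma~\ref{lem:action} covers it with no separate argument.
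\end{example}

\subsection{The topological description for finite groups}
\label{ss:finite}

For finite $W$, the groups above were originally defined as fundamental groups. We check that Theorem~\ref{thm:main} has the expected meaning in those terms.

Let $V$ be the real reflection representation of $W$. Let $X\subseteq X^0$ be the complements in $V\otimes\mathbb{C}$ of the reflecting hyperplanes $H_r$ of $W$ and of $W_0$ respectively. Take a base-point $p$ in the fundamental chamber of $(W,S)$, and let $C_0\subseteq V$ be the chamber of $W_0$ containing $p$. By~\cite{BRIESKORN} we have $B=\pi_1(X/W)$, where $\ul{s}$ is represented by the segment from $p$ to $s(p)$, modified by a small positive half-turn around $H_s$. The topological extension of $N_W(W_0)/W_0$ by $\pi_1(X^0/W_0)$ is by definition~\eqref{eq:ses}, with $\pi^{-1}(W_0)/K_0$ identified with $\pi_1(X^0/W_0)$ through the inclusion $X\subseteq X^0$; see~\cite[Section 2.2]{MARIN}. So it is split by $\psi$.

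The Artin generators also agree, by the following argument from~\cite[Proposition 3.16]{GHM}. A reduced expression represents $\ul{w}$ by a path from $p$ to $w(p)$ which is real except for one positive half-turn around each $H_r$ with $r\in N(w)$. Inside $X^0$, the half-turns with $r\notin W_0$ can be flattened. For $w=t\in S_0$ this leaves a path in $C_0$, a half-turn around $H_t$, and a path in $t(C_0)$. These two chambers and their common face are convex, so $\psi(t)$ is Brieskorn's generator of $\pi_1(X^0/W_0)$ attached to $t$.

For $w=u\in U_0$, the same flattening leaves a path in $C_0$. So the splitting sends $u$ to the class of the straight segment from $p$ to $u(p)$ in $X^0$.

\subsection{Hecke algebras}
\label{ss:hecke}

Let $W$ be arbitrary again. Let $R$ be a commutative ring, and for $t\in S_0$ choose $a_t\in R$ and $c_t\in R^\times$ depending only on the $N_W(W_0)$-conjugacy class of $t$. Let $H_0$ and $\widetilde{H}_0$ be the quotients of $RB_0$ and $R\widetilde{B}_0$ by the relations $\psi(t)^2=a_t\psi(t)+c_t$ for $t\in S_0$. Write $T_w$ for the image of $\psi(w)$. The Iwahori--Hecke algebra $H_0$ has basis $(T_v)_{v\in W_0}$; see~\cite[Ch.~IV, \S2, Exercise 23]{BOURBAKI}. The following was proved for finite $W$ in~\cite[Theorem 3.19]{GHM}, by the same deduction.

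\begin{corollary}
We have $\widetilde{H}_0\cong H_0\rtimes U_0$, and $(T_w)_{w\in N_W(W_0)}$ is an $R$-basis of $\widetilde{H}_0$. For $v\in W_0$ and $u\in U_0$ we have $T_vT_u=T_{vu}=T_uT_{u^{-1}vu}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the kernel $I$ of $RB_0\to H_0$ is stable under conjugation by $\psi(U_0)$. Hence the ideal it generates in $R\widetilde{B}_0=\bigoplus_{u\in U_0}RB_0\,\psi(u)$ is $\bigoplus_{u\in U_0}I\psi(u)$. This gives the semidirect product, with basis $(T_vT_u)$. The formulas are cases (b) and (a) of Lemma~\ref{lem:lifts}.
\end{proof}

\end{document}
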